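\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Cyc}{\operatorname{Cyc}}
\newcommand{\cod}{\operatorname{codeg}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{The birth of homology in random clique complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $d\ge2$, the point at which the clique complex of $G(n,p)$ acquires large $d$-dimensional cycles. Suppose that $np^d\to c$, and let $c_d^*$ be the critical constant of the Linial--Meshulam model. We prove that if $c<c_d^*$, then the integral $d$-th homology is a.a.s.\ freely generated by a Poisson number of cross-polytope boundaries. This settles a conjecture of Newman, who proved it for small $c$. We also show that the transition is of first order, and compute the fraction of $d$-faces that lie in a cycle for every $c\ne c_d^*$.
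\end{abstract}

\section{Introduction}

The cycles of a random graph appear in two stages. When $np\to c<1$, the graph $G(n,p)$ has a Poisson number of cycles, and they are short. When $c>1$, a positive fraction of its edges lie in cycles. In this paper we show that the same random graph goes through such a transition once more in every higher dimension.

The {\em clique complex} $X(G)$ of a graph $G$ is the simplicial complex whose faces are the cliques of $G$. The random clique complex $X(n,p)=X(G(n,p))$ was introduced by Kahle~\cite{Kahle1}, who showed that its $d$-th homology is born near $p=n^{-1/d}$. He later found the sharp threshold at which the rational homology dies~\cite{Kahle2}. The exact location of the birth has remained open.

Throughout the paper $d\ge2$ is fixed, and
\[
np^d\to c\in(0,\infty),\qquad N=\binom nd p^{\binom d2}=\Theta\big(n^{(d+1)/2}\big).
\]
Thus $N$ is the expected number of $(d-1)$-faces, and such a face lies in about $c$ faces of dimension $d$ on average. An event holds a.a.s.\ if its probability is $1-o(1)$.

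The smallest clique complex with nontrivial $d$-th homology is the boundary of the $(d+1)$-dimensional cross-polytope. Its graph $O_d$ is complete $(d+1)$-partite with parts of size two, and we call its copies in a complex {\em octahedral spheres}. In our range their expected number is of constant order. The problem is to decide when they stop accounting for all of the homology.

The corresponding problem for the Linial--Meshulam complex $Y_d(n,c/n)$, whose $d$-faces are independent, was solved by Aronshtam and Linial~\cite{AL} and by Linial and Peled~\cite{LP}. The answer is the constant
\[
c_d^*=\frac{-\ln t}{(1-t)^d},\quad\text{where $t\in(0,1)$ solves}\quad (d+1)(1-t)+(1+dt)\ln t=0 .
\]
For instance, $c_2^*\approx2.754$ and $c_3^*\approx3.907$.

Less is known for clique complexes. Malen~\cite{Malen} showed that $X(n,p)$ collapses to dimension $d-1$ when $p\le n^{-1/d-\varepsilon}$; see Kogan~\cite{Kogan} for multiparameter models. Newman~\cite{Newman} reached the correct order of $p$. He proved that the octahedral spheres generate the $d$-th homology when $c$ is a sufficiently small constant, and he proposed the following sharp form.

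\begin{conjecture}[Newman]\label{conj}
If $c<c_d^*$, then a.a.s.\ $H_d(X(n,p);\R)$ is generated by octahedral spheres.
\end{conjecture}

The constant cannot be increased. It follows from a law of large numbers of Kanazawa~\cite{Kanazawa} that the $d$-th Betti number has order $N$ when $c>c_d^*$. For $c<c_d^*$ the same law gives the bound $o(n^{(d+1)/2})$, whereas the conjecture predicts a bounded number. Our main result proves the conjecture, with integer coefficients.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $np^d\to c<c_d^*$. Then a.a.s.\ $H_d(X(n,p);\Z)$ is a free abelian group with the octahedral spheres as a basis. Its rank converges in distribution to a Poisson variable with mean
\[
\frac{c^{2d+2}}{2^{d+1}(d+1)!}.
\]
\end{theorem}

We deduce this from two theorems that hold on both sides of the threshold. Call a $d$-face {\em cyclic} if it belongs to the support of a real $d$-cycle. For $c>c_d^*$ denote by $t_c$ the least positive solution of $t=\exp(-c(1-t)^d)$, and put
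\[
s(c)=\begin{cases}0,&c<c_d^*,\\ (1-t_c)^{d+1},&c>c_d^*.\end{cases}
\]

\begin{theorem}\label{thm:density}
If $np^d\to c\neq c_d^*$, then the fraction of the $d$-faces of $X(n,p)$ that are cyclic converges in probability to $s(c)$.
\end{theorem}

The function $s$ is discontinuous. When $d=2$, the fraction of cyclic triangles jumps from $0$ to about $0.69$ at $p\approx1.66/\sqrt n$.

The second theorem is combinatorial. A {\em $d$-core} is a nonempty set of $d$-faces such that no $(d-1)$-face lies in exactly one of them. It is {\em connected} if any two of its faces are joined by a sequence of its faces in which consecutive members share a $(d-1)$-face.

\begin{theorem}\label{thm:gap}
For every $d\ge2$ and $c>0$ there are $K,\delta>0$ such that if $np^d\to c$, then a.a.s.\ every connected $d$-core in $X(n,p)$ has at most $K$ or at least $\delta N$ faces.
\end{theorem}

Our plan comes from Linial and Peled's analysis of the random $1$-out complex~\cite{hypertrees}, which builds on~\cite{LP}. They use the local weak limit to show that the space of cycles has negligible dimension. A slight random sparsification then destroys all the large cycles, and a theorem of Aronshtam, Linial, \L uczak and Meshulam~\cite{ALLM} handles the small ones.

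The last two steps use randomness at the level of single $d$-faces, and a clique complex does not have it. Deleting $d$-faces takes us out of the model. Deleting an edge that meets a cycle is only guaranteed to lower the dimension by one, and for $d\ge3$ the $\Theta(n^{2-1/d})$ edges are too few to exhaust a space of dimension $o(n^{(d+1)/2})$. We show that one can delete {\em vertices}, and gain a separate dimension from each suitable $d$-face inside the deleted set. For the small cycles we count cores only in dimension two, where edges and triangles are comparable in number, and we reach higher dimensions through links.

Section~\ref{sec:back} collects the known facts that we need. Theorem~\ref{thm:density} is proved in Section~\ref{sec:sparse} and Theorem~\ref{thm:gap} in Section~\ref{sec:cores}. We combine them in Section~\ref{sec:threshold}, and close with some questions in Section~\ref{sec:open}.

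\section{Background}\label{sec:back}

\subsection{Cycles, cores and graphs}

Let $Y$ be a set of $d$-faces. We write $Z_d(Y)$ for the space of real $d$-chains on $Y$ with zero boundary, $\nu(Y)=|Y|-\rank\partial_d(Y)$ for its dimension, and $\Cyc(Y)$ for the union of the supports of its members. For $\sigma\in Y$,
\begin{equation}\label{eq:pivot}
\nu(Y)-\nu(Y\setminus\{\sigma\})=\mathbf 1_{\{\sigma\in\Cyc(Y)\}}.
\end{equation}
The support of a nonzero $d$-cycle is a $d$-core. The connected components of a core are cores, and the restriction of a cycle to a component of its support is a cycle.

In a graph, $\Gamma(x)$ is the neighborhood of $x$, $\Gamma(\pi)$ is the set of common neighbors of a vertex set $\pi$, and $\cod(x,y)=|\Gamma(x)\cap\Gamma(y)|$.

\begin{fact}\label{fact:sparse}
\begin{enumerate}[(i)]
\item With probability $1-m^{-\omega(1)}$, every vertex set $B$ of $G(m,p)$ spans at most $|B|(p|B|+\log^2m)$ edges.
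\item If $np^d\to c$ and $L$ is fixed, then a.a.s.\ every set $U$ of at most $L$ vertices of $G(n,p)$ spans at most $d|U|$ edges.
\end{enumerate}
\end{fact}

Both parts are union bounds. For the first, use that a binomial variable with mean $\mu$ exceeds $2\mu+t$ with probability at most $2^{-t}$.

\subsection{Linial--Meshulam complexes}

The complex $Y_d(n,q)$ has all faces of dimension less than $d$ on $n$ vertices, and each $d$-face is present independently with probability $q$. Let $b(c)=0$ for $c\le c_d^*$, and
\[
b(c)=ct_c(1-t_c)^d+\frac c{d+1}(1-t_c)^{d+1}-(1-t_c)\qquad\text{for }c>c_d^*.
\]

\begin{theorem}[Linial and Peled~\cite{LP}]\label{thm:LP}
For every $c>0$, the expected dimension of $H_d(Y_d(n,c/n);\R)$ is $(b(c)+o(1))\binom nd$.
\end{theorem}

The function $b$ is positive above $c_d^*$. For $c\ne c_d^*$ the function $s$ is continuous, and
\begin{equation}\label{eq:derivative}
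b'(c)=\frac{s(c)}{d+1};
\end{equation}
see~\cite[Section 3.1]{hypertrees}.

\subsection{Local weak convergence}

The {\em incidence graph} of a complex joins each $d$-face to its $(d-1)$-faces. The {\em Poisson $d$-tree} with parameter $c$ is the random rooted tree in which vertices of even depth have independent $\mathrm{Poi}(c)$ numbers of children, and vertices of odd depth have $d$ children. In the incidence graph of $Y_d(n,c/n)$, a ball of fixed radius around a $(d-1)$-face converges in distribution to the corresponding ball in this tree~\cite{LP}.

For a set of faces $Y$, let $Y_\alpha$ be the random subset that keeps each face independently with probability $\alpha$. The next lemma is a case of Kanazawa's results~\cite{Kanazawa}. We include a short derivation from Theorem~\ref{thm:LP}, based on an argument of L\"uck~\cite{Luck}.

\begin{lemma}\label{lem:lln}
Let $Y$ be the set of $d$-faces of $X(n,p)$, where $np^d\to c$, and let $0<\alpha\le1$. Then $|Y_\alpha|/N\to\alpha c/(d+1)$ and $\nu(Y_\alpha)/N\to b(\alpha c)$ in $L^1$.
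\end{lemma}

\begin{proof}
The expected number of $j$-cliques tends to infinity for $1\le j\le d+1$. Hence overlapping pairs are negligible in second moments of clique counts, and the first limit follows.

Condition on a given $d$-set being a clique, and explore its neighborhood in the incidence graph. Let $U$ be the set of vertices found so far. To process a $(d-1)$-face $\tau\subseteq U$, ask every vertex outside $U$ whether it is adjacent to all of $\tau$. While $U$ is bounded, the answers are conditionally independent and positive with probability $(1-O(p))p^d$. A vertex found in this way has a further neighbor among the vertices found before it with probability $O(p)$. So after thinning by $\alpha$, a ball of fixed radius converges in distribution to that of the Poisson $d$-tree with parameter $\alpha c$. The same exploration from two disjoint cliques gives two independent trees. Thus the number of $(d-1)$-faces with a given ball, divided by $N$, converges in $L^2$ to the probability of this ball in the tree.

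It remains to see that these statistics determine the rank. Fix $\varepsilon>0$, and delete the $d$-faces that contain a $(d-1)$-face of degree greater than $D$. For large $D$ this changes the rank by at most $\varepsilon N$ in expectation. Let $f$ be the number of $(d-1)$-faces, and let $Q=\partial_d\partial_d^{T}$ for the remaining faces. This is an $f\times f$ integer matrix with spectrum in $[0,M]$, where $M=(d+1)D$. The product of its nonzero eigenvalues is a positive integer, so at most $f\log M/\log(1/\eta)$ of them lie in $(0,\eta)$. By polynomial approximation there is a polynomial $P$, depending only on $M$ and $\varepsilon$, with $|\rank Q-\operatorname{tr}P(Q)|\le\varepsilon f$.

The diagonal entries of $P(Q)$ are bounded. The entry of $\tau$ is determined by a ball of bounded radius around $\tau$ whenever this ball is a tree, since the signs on a tree can be removed by changing orientations. Hence $\rank\partial_d(Y_\alpha)/N$ converges in $L^1$ to a constant that depends only on the limiting tree. The expected normalized rank of $Y_d(n,\alpha c/n)$ tends to the same constant for the same reason, and Theorem~\ref{thm:LP} identifies it.
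\end{proof}

\subsection{Clique complexes of sparse graphs}

The following lemma explains the role of the octahedral spheres. The argument goes back to~\cite{Kahle1,Malen,Newman}.

\begin{lemma}\label{lem:small}
Let $F$ be a graph in which every vertex set $U$ spans at most $d|U|$ edges. Then $H_d(X(F);\Z)$ is generated by octahedral spheres.
\end{lemma}

\begin{proof}
For a vertex $v$ of any graph $J$ there is an exact sequence
\begin{equation}\label{eq:MV}
\tilde H_k(X(J-v))\to\tilde H_k(X(J))\to\tilde H_{k-1}(X(J[\Gamma(v)])).
\end{equation}
We first show that a graph $J$ with at most $2k+2$ vertices and $\tilde H_k(X(J))\neq0$ is $O_k$. This is clear for $k=0$. For $k\ge1$, take a minimal induced subgraph with nonzero $\tilde H_k$. Its degrees are at least $2k$, by~\eqref{eq:MV} and induction. It is not a cone, so each of its vertices has a non-neighbor. Hence it is $O_k$, and it is all of $J$.

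Now use induction on the order of $F$. If some vertex has a link with $\tilde H_{d-1}=0$, then by~\eqref{eq:MV} we may delete it. Otherwise all degrees are at least $2d$. Then $F$ is $2d$-regular, and every neighborhood induces $O_{d-1}$. Fix a vertex $v$. Each $u\in\Gamma(v)$ has exactly one neighbor $v_u$ outside $\Gamma(v)\cup\{v\}$, and $v_u$ is adjacent to all of $\Gamma(u)\cap\Gamma(v)$. Since $O_{d-1}$ is connected, $v_u$ does not depend on $u$. So every component of $F$ is $O_d$.
\end{proof}

\section{Sparsification by vertices}\label{sec:sparse}

\subsection{Many independent cycles}

We write $Y[U]$ for the set of faces of $Y$ that are contained in $U$. In the next lemma, $T$ is the set of deleted vertices. We put back one face of $T$ at a time, together with its vertices.

\begin{lemma}\label{lem:sparsify}
Let $Y'\subseteq Y$ be sets of $d$-faces on a vertex set $S\sqcup T$. Then
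\[
\big|\{\sigma\in Y[T]:\sigma\in\Cyc(Y[S\cup\sigma])\}\big|\ \le\ \nu(Y)-\nu(Y')+|\Cyc(Y')\cap Y[T]|.
\]
\end{lemma}

\begin{proof}
Let $R$ be the linear map that restricts a chain to $Y[T]$. Suppose that $\sigma$ is counted on the left, and take a cycle in $Y[S\cup\sigma]$ whose support contains $\sigma$. The only $d$-face that lies in both $S\cup\sigma$ and $T$ is $\sigma$, so $R$ maps this cycle to a nonzero multiple of $\sigma$. The left side is therefore at most $\dim R(Z_d(Y))$. The subspace $Z_d(Y')$ has codimension $\nu(Y)-\nu(Y')$ in $Z_d(Y)$, and its image under $R$ is supported on $\Cyc(Y')\cap Y[T]$.
\end{proof}

The case $Y'=\emptyset$ already shows the idea. If a positive fraction of the faces of $X(n,p)$ are cyclic, then adding $\varepsilon n$ vertices produces $\Omega(N)$ independent cycles in expectation. Below the threshold this contradicts Lemma~\ref{lem:lln}. A better choice of $Y'$ gives the exact fraction for all $c\ne c_d^*$.

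\subsection{Proof of Theorem~\ref{thm:density}}

Let $Y$ be the set of $d$-faces of $X(n,p)$, and consider the polynomial $g(\alpha)=\E[\nu(Y_\alpha)\mid Y]$. By~\eqref{eq:pivot},
\[
g'(\alpha)=\sum_{\sigma\in Y}\Pr\big[\sigma\in\Cyc(Y_\alpha\cup\{\sigma\})\mid Y\big]=\frac1\alpha\,\E\big[\,|\Cyc(Y_\alpha)|\mid Y\big].
\]
The middle expression is nondecreasing in $\alpha$, so $g$ is convex on $[0,1]$. Also, $g(\alpha)/N\to b(\alpha c)$ in $L^1$ by Lemma~\ref{lem:lln}. For fixed $\alpha<1$ we obtain
\[
\frac{|\Cyc(Y)|}N=\frac{g'(1)}N\ge\frac{g(1)-g(\alpha)}{(1-\alpha)N}\ \longrightarrow\ \frac{b(c)-b(\alpha c)}{1-\alpha}.
\]
Letting $\alpha\to1$ and using~\eqref{eq:derivative}, we see that for every $\eta>0$, a.a.s.
\begin{equation}\label{eq:lower}
\frac{|\Cyc(Y)|}N\ge\frac{c\,s(c)}{d+1}-\eta .
\end{equation}
When convex functions converge, so do their derivatives at interior points where the limit is differentiable. Applied to $\E g/N$, this gives
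\begin{equation}\label{eq:thinned}
\frac{\E|\Cyc(Y_\alpha)|}{\E|Y|}\to\alpha\,s(\alpha c)\qquad\text{for }0<\alpha<1,\ \alpha c\ne c_d^*.
\end{equation}

Convexity gives no upper bound at the endpoint $\alpha=1$, and here we use Lemma~\ref{lem:sparsify}. Fix a small $\varepsilon>0$, and take disjoint sets with $|S|=n-d-1$ and $|T|=\lceil\varepsilon n\rceil$. Let $W$ be the set of $d$-faces in the random clique complex on $S\cup T$ with the same edge probability $p$. Its parameter is $c'=(1+\varepsilon)c$. Apply the lemma to $W_\alpha\subseteq W$, take expectations, and divide by $\E|W[T]|$.

For each $(d+1)$-set $\sigma\subseteq T$, the set $W[S\cup\sigma]$ is distributed as $Y$. By symmetry, the left side becomes $\E|\Cyc(Y)|/\E|Y|$, and the last term becomes $\E|\Cyc(W_\alpha)|/\E|W|$. Moreover, $\nu(W)-\nu(W_\alpha)\le|W\setminus W_\alpha|$, and $\E|W|/\E|W[T]|\to(1+1/\varepsilon)^{d+1}$. Hence~\eqref{eq:thinned}, applied to $W$, yields
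\[
\limsup_{n\to\infty}\frac{\E|\Cyc(Y)|}{\E|Y|}\le(1-\alpha)\Big(1+\frac1\varepsilon\Big)^{d+1}+\alpha\,s(\alpha c')
\]
for $\alpha$ close to $1$. Let $\alpha\to1$ and then $\varepsilon\to0$. The right side tends to $s(c)$, so
\[
\limsup_{n\to\infty}\frac{\E|\Cyc(Y)|}{N}\le \frac{c\,s(c)}{d+1}.
\]
Together with~\eqref{eq:lower}, this implies that $|\Cyc(Y)|/N\to c\,s(c)/(d+1)$ in probability. Since $|Y|/N\to c/(d+1)$, the theorem follows. \qed

\section{The sizes of cores}\label{sec:cores}

\subsection{The two-dimensional case}

We will apply the following lemma in many links at once, so we need a polynomially small error probability. The edges of a $2$-core are the edges of its triangles.

\begin{lemma}\label{lem:two}
For every $c,A>0$ there are $K_0,\delta_0>0$ such that the following holds for all large $m$ and all $p$ with $c/2\le mp^2\le2c$. With probability at least $1-m^{-A}$, every connected $2$-core in $X(m,p)$ has at most $K_0$ or at least $\delta_0m^2p$ edges.
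\end{lemma}

The proof is a weighted union bound and occupies this subsection. Call a graph $H$ with vertices in $[m]$ a {\em core graph} if it is the graph of a connected $2$-core. Every edge of such a graph lies in at least two of its triangles.

\paragraph{Encoding a core graph.}
Let $H$ be a core graph with $h$ edges. We build it through a growing subgraph $F$ and a queue of edges. Both initially consist of the first edge of $H$. Let $xy$ be the edge at the front of the queue. If $H$ has a triangle $xyz$ that is not contained in $F$, take the least such $z$, and add the missing edges to $F$ and, in lexicographic order, to the queue. This is a {\em step} with {\em base} $xy$ and {\em apex} $z$. If there is no such triangle, remove $xy$ from the queue.

By connectivity the procedure ends with $F=H$. The number of steps is between $(h-1)/2$ and $h-1$. The graph $H$ is determined by its first edge, the binary word that records the order of steps and removals, and the sequence of apexes. There are fewer than $4^h$ possible words.

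Given $F$ and $xy$, a {\em possible apex} is a vertex $z\notin\{x,y\}$ such that the number $k(z)$ of edges among $xz,yz$ that are missing from $F$ is positive. Give it mass $\mu(z)=p^{k(z)}$. The probability that $H\subseteq G(m,p)$ is $p$ times the product of the masses of its apexes.

\begin{claim}\label{clm:log}
For every constant $A'$ there is $K_0$ such that, with probability $1-O(m^{-A-1})$, the graph $G(m,p)$ has no core graph with $K_0<h\le A'\log m$ edges.
\end{claim}

\begin{proof}
Call a step {\em fresh} if its apex is not yet a vertex of $F$. The fresh apexes have total mass at most $2c$, and the others have total mass at most $2hp$. So the expected number of core graphs with $h\le A'\log m$ and at least $J$ steps that are not fresh is at most
\[
\sum_{h\le A'\log m}m^2\,4^h\,2^h\,(2c+1)^h\,(2hp)^J .
\]
This is $O(m^{-A-1})$ for a large constant $J$.

Suppose that fewer than $J$ steps are not fresh. We claim that two nonadjacent vertices $u,z$ of $F$ always have at most $2J+4$ common neighbors $w$. At most $2J$ of these are joined to $u$ or $z$ by an edge from a step that is not fresh. Any other $w$ was found before $u$ or before $z$, since otherwise $uz$ would be the base at which $w$ was found. Each vertex is joined to at most two earlier vertices by the first edge and the fresh steps, which leaves at most four choices.

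Thus a step that is not fresh creates at most $4J+9$ triangles. Consider the sum of $\cod_F(u,v)-2$ over the edges $uv$ of $F$. It starts negative and ends nonnegative. A fresh step lowers it by one, and any other step raises it by at most $3(4J+9)$. Hence $h$ is bounded in terms of $J$.
\end{proof}

For larger cores we need control of codegrees. Fix $\lambda\ge2$ with $10c/\lambda\le2^{-12}$. Call a graph on $[m]$ {\em tame} if its degrees are at most $2mp$, it satisfies the conclusion of Fact~\ref{fact:sparse}(i), and for all vertices $x,y$, possibly equal,
\begin{equation}\label{eq:tame}
\sum_{z\ne x}\lambda^{12\cod(x,z)}\le Cm,\qquad
\sum_{z\in\Gamma(y)\setminus\{x\}}\lambda^{12\cod(x,z)}\le Cmp .
\end{equation}
Subgraphs of tame graphs are tame.

\begin{claim}\label{clm:tame}
There is $C=C(c,\lambda)$ such that $G(m,p)$ is tame with probability $1-m^{-\omega(1)}$.
\end{claim}

\begin{proof}
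The degree bound follows from Chernoff's inequality. For the second sum in~\eqref{eq:tame}, expose the edges at $x$ and $y$. Let $a_z$ and $a'_z$ count the neighbors of $z$ in $\Gamma(x)\setminus\{y\}$ that are smaller and larger than $z$, respectively. Then
\[
\lambda^{12\cod(x,z)}\le\lambda^{12}\big(\lambda^{24a_z}+\lambda^{24a'_z}\big).
\]
The $a_z$ are independent, and so are the $a'_z$. Each is dominated by $\mathrm{Bin}(\lfloor2mp\rfloor,p)$, so every moment of $\lambda^{24a_z}$ and of $\lambda^{24a'_z}$ is bounded. A sum of at most $M$ such independent variables has $2j$-th central moment $O_j(M^j)$. It therefore exceeds its mean by $M$ with probability $O_j(M^{-j})$, for every $j$. Take $M=2mp=\Theta(\sqrt m)$ and a union bound over $x,y$. The first sum is treated in the same way, exposing only the edges at $x$ and taking $M=m$.
\end{proof}

\paragraph{Weights.}
As in~\cite{ALLM}, we treat vertices of high degree separately. Let $\theta>0$ be a small constant. Suppose that a set $B$ of {\em heavy} vertices is given. The other vertices are {\em light}, and an edge is light if both its ends are. Define
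\[
\Psi(F)=\sum_{\text{light edges }uv\text{ of }F}\big(\cod_F(u,v)-2\big).
\]
For a possible apex $z$, let $\psi(z)$ be the change in $\Psi$ caused by the step. Call the step {\em crowded} if at least two of $x,y,z$ are heavy. For another small constant $\gamma>0$, set
\[
w(z)=\begin{cases}\gamma\lambda^{\psi(z)},&\text{if the step is crowded},\\ \lambda^{\psi(z)},&\text{otherwise}.\end{cases}
\]
A core graph has $\Psi\ge0$. The next claim expresses the fact that a typical step lowers $\Psi$.

\begin{claim}\label{clm:step}
There are $\theta,\gamma\in(0,1)$, depending only on $c$, with the following property. Suppose that $|B|\le\theta m$, that $F$ is tame, and that the light vertices have degree at most $\theta mp$ in $F$. Then for every base $xy$,
\[
\sum_z\mu(z)w(z)\le2^{-10}.
\]
\end{claim}

\begin{proof}
Neighborhoods and codegrees refer to $F$. An apex with $k(z)=1$ lies in $\Gamma(x)\cup\Gamma(y)$, so the total mass is at most $5mp^2\le10c$. A step creates at most $1+\cod(x,z)+\cod(y,z)$ triangles, and $\psi(z)$ is at most three times this number. By~\eqref{eq:tame},
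\[
\sum_z\mu(z)\lambda^{2\psi(z)}\le\lambda^6\sum_z\mu(z)\big(\lambda^{12\cod(x,z)}+\lambda^{12\cod(y,z)}\big)\le C_1:=12cC\lambda^6 .
\]
By the Cauchy--Schwarz inequality, every set $I$ of possible apexes satisfies
\begin{equation}\label{eq:CS}
\sum_{z\in I}\mu(z)\lambda^{\psi(z)}\le\sqrt{C_1\mu(I)}.
\end{equation}
In particular, the crowded steps contribute at most $\gamma\sqrt{10cC_1}$. This is at most $2^{-12}$ for small $\gamma$.

Among the other steps we set aside four kinds. In the last two we assume that the new edge is $xz$, so that $z\in\Gamma(y)$. The case of $yz$ is symmetric.
\begin{enumerate}[(a)]
\item {\em Two edges are added and $z$ is heavy.} The mass is at most $\theta mp^2$.
\item {\em Two edges are added, and a triangle other than $xyz$ that has a light edge is created.} Then $F$ has a path $u,v,z$ with $u\in\{x,y\}$ in which $u$ or $v$ is light. There are at most $2\cdot\theta mp\cdot2mp$ such paths, so the mass is at most $4\theta(mp^2)^2$.
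\item {\em Only $xz$ is added and $y$ is light.} The mass is at most $\theta mp^2$.
\item {\em Only $xz$ is added, $y$ is heavy, and a triangle other than $xyz$ is created.} Then $x$ is light, and $z\in\Gamma(y)\cap\Gamma(v)$ for some $v\in\Gamma(x)\setminus\{y\}$. By Cauchy--Schwarz and~\eqref{eq:tame}, the number of such $z$ is at most
\[
\sum_{v\in\Gamma(x)\setminus\{y\}}\cod(y,v)\le\sqrt{\theta mp\cdot Cmp}.
\]
The mass is at most $\sqrt{\theta C}\,mp^2$.
\end{enumerate}
By~\eqref{eq:CS}, these steps contribute at most $2^{-12}$ when $\theta$ is small.

Every remaining step has $\psi(z)=-1$. Indeed, suppose first that two edges are added. Then $z$ is light, and $xyz$ is the only new triangle that affects $\Psi$. If $x$ and $y$ are light, the term of $xy$ grows by one, and each new edge contributes $-1$. If one of them is heavy, there is a single new light edge, and it contributes $-1$. Suppose next that only $xz$ is added. Then $y$ is heavy and $xz$ is a light edge in exactly one triangle, so again $\psi(z)=-1$. Hence the remaining steps contribute at most $10c/\lambda\le2^{-12}$.
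\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Let $H$ be a tame core graph with $h\le\delta_0m^2p$ edges, and let $B$ be its set of vertices of degree greater than $\theta mp$. Then
\[
|B|\le\frac{2h}{\theta mp}\le\beta m,\qquad\text{where }\beta=\frac{2\delta_0}\theta .
\]
By tameness, $B$ spans at most $2\beta|B|mp$ edges for large $m$. Distinct steps complete distinct triangles $xyz$. So by Cauchy--Schwarz and~\eqref{eq:tame}, the number of crowded steps is at most
\[
\sum_{uv\in E(H[B])}\cod_H(u,v)\le\sqrt{2\beta|B|mp\cdot C|B|mp}\le\frac{2\sqrt{2\beta C}}\theta\,h .
\]
Choose $\delta_0$ so small that $\beta\le\theta$ and the last quantity is at most $h/\log_2(1/\gamma)$. The potential $\Psi$ is initially at most $0$ and finally at least $0$. Thus the product of the weights $w$ over all the steps is at least $2^{-h}$, and
\[
\Pr[H\subseteq G(m,p)]\le2^h\prod_{\text{steps}}\mu(z)w(z).
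\]

Fix $h$, the set $B$, the first edge and the binary word. Every intermediate graph satisfies the hypotheses of Claim~\ref{clm:step}, and the base of each step is determined by the earlier apexes. Summing over the apexes from the last to the first, we find that the sum of the products is at most $2^{-10(h-1)/2}$. For large $m$ there are at most $(m+1)^{2h/(\theta mp)}\le2^h$ choices for $B$. The expected number of tame core graphs with $h$ edges in $G(m,p)$ is therefore at most
\[
2^h\cdot m^2\cdot4^h\cdot2^h\cdot2^{-5(h-1)}=32m^22^{-h}.
\]
The sum over $A'\log m<h\le\delta_0m^2p$ is $O(m^{-A-1})$ when $A'$ is large. Claims~\ref{clm:log} and~\ref{clm:tame} complete the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

Let $G=G(n,p)$. There are constants $K_0,\delta_1>0$ for which the following hold a.a.s.
\begin{enumerate}[(G1)]
\item Every set $\pi$ of $d-2$ vertices has at most $2cp^{-2}$ common neighbors. Every connected $2$-core in $X(G[\Gamma(\pi)])$ has at most $K_0$ or at least $\delta_1p^{-3}$ edges.
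\item Every set $\rho$ of $d-1$ vertices has at most $2cp^{-1}$ common neighbors. The graph $G[\Gamma(\rho)]$ has fewer than $p^{-1/2}$ vertex-disjoint cycles of length at most $K_0$.
\end{enumerate}
The bounds on common neighborhoods follow from Chernoff's inequality. Given $\Gamma(\pi)$, the graph that it induces is a $G(m,p)$, where $m=(c+o(1))p^{-2}=\Theta(n^{2/d})$. Thus Lemma~\ref{lem:two} with $A=d^2$ and a union bound give (G1). For (G2), the expected number of cycles of length at most $K_0$ in $G[\Gamma(\rho)]$ is bounded by a constant $C_2$ once the neighborhood has the stated size. There are $j$ disjoint ones with probability at most $C_2^j/j!$, which suffices for a union bound. We also assume both conclusions of Fact~\ref{fact:sparse}, with $L=d+1+K_0\big(\binom{d+1}2+1\big)$.

Let $Y$ be a connected $d$-core in $X(G)$. For a set $\rho$ of $d-1$ vertices, let $Y^\rho$ be the graph, without isolated vertices, formed by the edges $\sigma\setminus\rho$ with $\rho\subset\sigma\in Y$. Since $Y$ is a core, all degrees in $Y^\rho$ are at least two. Call $\rho$ {\em large} if $Y^\rho$ has a component with more than $K_0$ vertices. The theorem follows from the next two claims.

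\begin{claim}
If no set is large, then $Y$ has at most $L$ vertices.
\end{claim}

\begin{proof}
Let $\phi(U)=d|U|-|E(G[U])|$. Start with a face $U\in Y$, for which $\phi(U)=\binom{d+1}2$. As long as $U$ does not contain all the vertices of $Y$, we enlarge it as follows.

By connectivity, some face of $Y$ has exactly one vertex $v$ outside $U$. Write it as $\rho\cup\{u,v\}$, and let $W$ be the set of vertices outside $U$ in the component of $Y^\rho$ that contains $uv$. Then $|W|\le K_0$. All degrees in $Y^\rho$ are at least two and the edge $uv$ leaves $W$, so more than $|W|$ edges of $Y^\rho$ meet $W$. They all lie in $U\cup W$. Another $(d-1)|W|$ edges join $W$ to $\rho$. Hence $\phi(U\cup W)\le\phi(U)-1$, and we replace $U$ by $U\cup W$.

After $\binom{d+1}2+1$ rounds we would have $|U|\le L$ and $\phi(U)<0$, contrary to Fact~\ref{fact:sparse}(ii). So the process stops earlier.
\end{proof}

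\begin{claim}
If some set is large, then $|Y|=\Omega(N)$.
\end{claim}

\begin{proof}
Let $\delta_2=\delta_1/(2c)$, and call $\rho$ {\em thick} if $Y^\rho$ has at least $\delta_2p^{-1}$ vertices. Every component of $Y^\rho$ contains a cycle. By (G2), the components with at most $K_0$ vertices cover fewer than $K_0p^{-1/2}$ vertices. Hence thick sets are large.

Conversely, let $\rho=\pi\cup\{u\}$ be large, where $|\pi|=d-2$. The triangles $\sigma\setminus\pi$ with $\pi\subset\sigma\in Y$ form a $2$-core in $X(G[\Gamma(\pi)])$. The cone with apex $u$ over a component of $Y^\rho$ lies in one component of this core. So some component has more than $K_0$ edges, and by (G1) the core has at least $\delta_1p^{-3}$ edges. Its graph has at most $2cp^{-2}$ vertices, each of degree at most $2cp^{-1}$. The vertices of degree below $\delta_2p^{-1}$ account for at most half the degree sum, so at least $\delta_2p^{-2}$ vertices $v$ have degree at least $\delta_2p^{-1}$. For each of them $\pi\cup\{v\}$ is thick.

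Let $\mathcal F_j$ be the family of $j$-subsets of thick sets. We have shown that $\mathcal F_{d-1}$ is nonempty, and that the following statement holds for $j=d-2$:
\begin{equation}\label{eq:levels}
\text{every member of $\mathcal F_j$ lies in $\Omega(p^{-(d-j)})$ members of $\mathcal F_{j+1}$.}
\end{equation}
Suppose that it holds for some $j\ge1$, and let $\pi\in\mathcal F_{j-1}$. The nonempty set $B=\{v:\pi\cup\{v\}\in\mathcal F_j\}$ induces a subgraph of $G$ with minimum degree $\Omega(p^{-(d-j)})$. This is much larger than $\log^2n$, so Fact~\ref{fact:sparse}(i) gives $|B|=\Omega(p^{-(d-j+1)})$. Thus~\eqref{eq:levels} holds for all $0\le j\le d-2$.

Every thick set lies in at least $\delta_2p^{-1}$ faces of $Y$. Multiplying these bounds counts each face a bounded number of times, so
\[
|Y|=\Omega\big(p^{-d}\cdots p^{-2}\,p^{-1}\big)=\Omega\big(n^{(d+1)/2}\big)=\Omega(N).\qedhere
\]
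\end{proof}

\section{The threshold}\label{sec:threshold}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $K$ and $\delta$ from Theorem~\ref{thm:gap}. By Theorem~\ref{thm:density}, a.a.s.\ fewer than $\delta N$ faces are cyclic. Then every component of the support of an integral $d$-cycle has at most $K$ faces. Thus every integral cycle is a sum of integral cycles on at most $(d+1)K$ vertices each. By Fact~\ref{fact:sparse}(ii) and Lemma~\ref{lem:small}, each summand is homologous to an integral combination of octahedral spheres. So these spheres generate $H_d(X(n,p);\Z)$.

The graph $O_d$ is connected and $2d$-regular. Its ratio of edges to vertices is therefore $d$, and the ratio is smaller for every nonempty proper subgraph. By Fact~\ref{fact:sparse}(ii), a.a.s.\ the copies of $O_d$ are induced and vertex-disjoint, and no outside vertex has $d+1$ neighbors in a copy. Hence no $d$-face of an octahedral sphere lies in a $(d+1)$-face, and no nontrivial combination of the spheres is a boundary. So they form a basis.

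Finally, $O_d$ is strictly balanced, with $2d+2$ vertices, $d(2d+2)$ edges and $2^{d+1}(d+1)!$ automorphisms. The number of copies of a strictly balanced graph in $G(n,p)$ is asymptotically Poisson when its expectation converges to a positive constant~\cite[Chapter 3]{JLR}. This gives the stated limit. \qed

\subsection{The first large cycle}

Give the edges of $K_n$ independent uniform labels in $[0,1]$, and let $G_p$ consist of the edges with label at most $p$. Let $p^*$ be the first $p$ for which $H_d(X(G_p);\Z)$ has a class outside the span of the octahedral spheres.

\begin{corollary}
We have $n(p^*)^d\to c_d^*$ in probability. Moreover, a.a.s.\ every cycle that represents such a class at time $p^*$ has $\Omega(n^{(d+1)/2})$ faces.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:gap} and Fact~\ref{fact:sparse}(ii) at $np^d=c_d^*+1$. Their conclusions pass to subgraphs. By Lemma~\ref{lem:small}, at all earlier times a cycle that represents a class outside the span has $\Omega(n^{(d+1)/2})$ faces. The set of cyclic faces grows with $p$, so Theorem~\ref{thm:density} shows that a.a.s.\ $n(p^*)^d>c$ for every fixed $c<c_d^*$. For $c>c_d^*$ the expected number of $(d+1)$-faces is $O(pN)$, so by Lemma~\ref{lem:lln} the $d$-th Betti number is $(b(c)+o(1))N$. This a.a.s.\ exceeds the number of octahedral spheres.
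\end{proof}

\section{Discussion and open questions}\label{sec:open}

\begin{itemize}
\item Theorem~\ref{thm:main} covers integer coefficients, and hence all fields of characteristic zero. We do not prove it over finite fields. The only step that depends on the characteristic is Lemma~\ref{lem:lln}. Is the dimension of the space of $d$-cycles over $\mathbb F_2$ also $o(N)$ for $c<c_d^*$? By our argument, this would give the same threshold over $\mathbb F_2$.

\item Theorem~\ref{thm:density} says nothing about $c=c_d^*$. How wide is the critical window, and what fraction of the faces lie in the first large cycle?

\item Experiments on the Linial--Meshulam process show very large torsion in $H_{d-1}$ just before the first large cycle appears~\cite{KLNP}. Does the clique complex process behave in the same way? For $d\ge3$ a single edge brings a polynomial number of $d$-faces, so the process might jump over such a window.

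\item Lemma~\ref{lem:sparsify} uses no independence between the $d$-faces. It can be applied to any random complex whose distribution is invariant under permutations of the vertices and consistent under their deletion. For which of these models does the analog of Theorem~\ref{thm:gap} hold?
\end{itemize}

\end{document}
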